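\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\st}{{\mathfrak s}}
\newcommand{\dG}{{\rm d}\Gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The asymmetric Hubbard model]{Coexisting Fermi seas and saturated ferromagnetism in the asymmetric Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

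\begin{abstract}
We consider ground states of the repulsive Hubbard model in which the two species of fermions hop with amplitudes $1$ and $t$. Ueltschi proved that the species segregate for small $t$ and large repulsion. He asked whether this also happens above the value $t_c$ at which the heavy particles cease to be close packed. We show that it does, and we locate the transition up to a constant factor. In every dimension and for every repulsion, the ground state splits into two free Fermi seas if an explicit Stoner parameter is large, and does not split if it is small. We also treat every $t<1$ near half filling, where we prove segregation and saturated ferromagnetism at positive hole density. Both results rest on bounding hopping terms by degree functions on symmetric product graphs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The asymmetric Hubbard model describes light and heavy fermions on $\Z^d$, with hopping amplitudes $1$ and $t\in[0,1]$ and an on-site repulsion $U$. It connects the Falicov-Kimball model ($t=0$) with the Hubbard model ($t=1$). Away from half filling, the basic question is whether the two species {\it segregate} into separate macroscopic regions. If the species are read as spin directions, this means that fully polarized domains form.

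For $t=0$ and large $U$, segregation was proven by Lemberger \cite{Lem} in one dimension and by Freericks, Lieb and Ueltschi \cite{FLU} in all dimensions, see also \cite{Gol}. The light particles push the heavy ones into a close packed region, whose boundary costs energy. Ueltschi \cite{Uel} extended this to all $t$ smaller than the energy per boundary edge. As far as we know, this is still the best rigorous result for $t>0$. It leaves two large parts of the phase diagram untouched.

First, there is a density dependent value $t_c$ above which the heavy particles expand, so that a segregated state would have to consist of {\it two} Fermi seas. The result of \cite{Uel} covers only values below $t_c$, and Section~3 of that paper singles out as a major open question ``whether segregation really occurs for $t>t_c$''. Physical arguments predict that it does for dilute gases with a large mass ratio \cite{KC,CH}. The known rigorous energy expansions for dilute Fermi gases \cite{LSS,Giu,SY} concern equal masses. They also have error terms proportional to the volume, and so cannot detect an interface.

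Second, at small hole density $\delta$ the condition in \cite{Uel} forces $t=O(\delta^{1+2/d})$, although $t_c\to1$ as $\delta\to0$. At $t=1$ this is the regime of the Nagaoka problem. Saturated ferromagnetism is known for one hole \cite{Nag,Tas}, and ferromagnetism at positive hole density is Problem~2 in Lieb's list \cite{Lieb}. Rigorous examples of metallic ferromagnetism such as \cite{TT} use specially designed band structures.

Our first aim is to answer Ueltschi's question. Let $r_1$ and $r_2$ be the densities inside the light and the heavy region of the best segregated state, and let $g$ be the effective coupling, which is $U/(1+U)$ for $d\ge3$. We prove that the ground states segregate if the {\it Stoner parameter} $gr_2/r_1^{2/d}$ exceeds a constant, and that they do not if it is below another constant. Both constants depend only on $d$. For example, let $d=3$, $U\ge1$ and $r_1$ be small. Close packing then ends at $t\approx r_1^{5/3}$, while segregation persists up to $t\approx r_1^{5/9}$ and no further. Our second aim is to reach {\it every} $t<1$ near half filling. We prove that an arbitrarily small asymmetry gives segregation, and a fully polarized ground state, at small positive hole density and large finite $U$.

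We take the main idea from the work of Fischbacher and Stolz \cite{FS} on XXZ spin systems. They write the Hamiltonian as a Schr\"odinger operator on a symmetric product graph, whose degree function is the surface area of a configuration. They then measure all hopping terms against this local degree instead of the particle number. They use this in two ways, and each has a counterpart here.

The first use is that a positive multiple of the surface survives for every anisotropy in the Ising phase (the range in which Kennedy \cite{Ken} proved long range order). The plain bound of hopping by surface also appears in \cite{Uel}, where it is the source of the restriction on $t$. We count only those boundary edges at which a hole is present. This turns the motion of the heavy particles into a Robin boundary condition for the holes, with parameter $1-t>0$.

The second use is in their Combes-Thomas bound. Conjugation with a slowly varying function on the symmetric product produces an error which is controlled by the local degree, uniformly in the particle number. We apply this to a partition of unity which explores the heavy configuration outward from the light particles. The exploration never starts in the pure heavy phase and finds nothing in the pure light phase. Its cost is therefore confined to the interface.

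Section~\ref{sec:model} introduces the model and the segregated states. Section~\ref{sec:BLY} contains a local form of the Berezin-Li-Yau inequality \cite{Ber,LY}, together with a splitting into low and high momenta in the spirit of \cite{LSS}. Section~\ref{sec:half} treats the regime near half filling (Theorem~\ref{thm:half}). Section~\ref{sec:stoner} proves our main result, the Stoner criterion (Theorem~\ref{thm:stoner}). These two sections are independent of each other. Some standard lattice estimates are collected in Appendix~\ref{app}.

All results concern zero temperature. We do not decide the window in which the Stoner parameter is of order one, except for the part covered by Theorem~\ref{thm:half}. In particular, we do not solve the Nagaoka problem at $t=1$.

\section{The asymmetric Hubbard model} \label{sec:model}

\subsection{Lattice notation and symmetric products}

Let $d\ge1$ and let $\LL$ be $\Z^d$ or a torus $(\Z/L\Z)^d$ with even $L\ge4$. We write $A$ for the adjacency operator and $-\Delta=2d-A$. For finite $\Omega\subset\LL$, the operators $A_\Omega$ and $\Delta_\Omega$ are the compressions to $\ell^2(\Omega)$, and $\partial\Omega$ is the set of edges with exactly one endpoint in $\Omega$. Functions on $\Omega$ are extended by zero, and $\nabla_ef$ is the difference of $f$ along the edge $e$. We put $s_\pm=\max\{\pm s,0\}$. The letters $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line.

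Two subsets $X,X'$ of a finite set $\Lambda\subset\LL$ are {\it neighbors}, written $X\sim X'$, if $|X|=|X'|$ and $X\triangle X'$ is an edge. The $N$-element subsets then form the $N$-th symmetric product of $\Lambda$. We use the following weighted form of the bound of its adjacency operator by its degree, compare \cite{FS,Uel}.

\begin{lemma} \label{lem:degree}
Let $W$ be a Hermitian matrix indexed by the subsets of $\Lambda$, with $W(X,X')=0$ unless $X\sim X'$. Then $\pm W\le D_W$, where $D_W$ is multiplication by $\sum_{X'\sim X}|W(X,X')|$.
\end{lemma}

\begin{proof}
Apply $2|\psi(X)||\psi(X')|\le|\psi(X)|^2+|\psi(X')|^2$ to each pair of neighbors.
\end{proof}

\subsection{The Hamiltonian}

The Hilbert space is the tensor product of two fermionic Fock spaces over $\ell^2(\Lambda)$. Its occupation basis is labeled by the set $Y$ of light particles (species $1$) and the set $X$ of heavy particles (species $2$). Let $N_1=|Y|$, $N_2=|X|$ and
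\begin{equation}
I_z=|\{y\in Y:\ y+z\in X\}| .
\end{equation}
In particular, $I_0$ counts doubly occupied sites. With $\dG_j$ denoting second quantization in the $j$-th factor, the Hamiltonian is
\begin{equation}
H=\dG_1(-A_\Lambda)+t\,\dG_2(-A_\Lambda)+UI_0,\qquad 0\le t\le1,\quad 0<U\le\infty .
\end{equation}
For $U=\infty$ we restrict the quadratic form to the subspace $I_0=0$, and all inequalities are meant there. The light hopping leaves $X$ fixed. The heavy hopping leaves $Y$ fixed and has matrix elements $\pm t$ between neighbors $X\sim X'$.

\subsection{Free Fermi seas}

The density, pressure and energy of free fermions on $\LL$ are
\begin{equation}
\begin{gathered}
r(\lambda)=1_{\{-\Delta\le\lambda\}}(0,0),\qquad p(\lambda)=(-\Delta-\lambda)_-(0,0),\\
E_0(\delta)=\sup_\lambda\,(\lambda\delta-p(\lambda)).
\end{gathered}
\end{equation}
Clearly $\frac\lambda2r(\frac\lambda2)\le p(\lambda)\le\lambda r(\lambda)$. By Appendix~\ref{app}, for $\lambda>0$ and $\kappa\ge1$,
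\begin{equation} \label{eq:count}
r(\kappa\lambda)\le C\kappa^{d/2}\,r(\lambda/2),\qquad r(\lambda)\ge c\min\{1,\lambda^{d/2}\},\qquad r(\lambda)\le C\lambda^{d/2}.
\end{equation}
On the torus, the last bound requires $\lambda$ to be at least the smallest positive eigenvalue of $-\Delta$. Our trial states use the following upper bound, a version of one in \cite{FLU}.

\begin{lemma} \label{lem:trial}
The sum of the $n$ lowest eigenvalues of $-\Delta_\Omega$ is at most $|\Omega|E_0(\delta)+\delta|\partial\Omega|$, where $\delta=n/|\Omega|$.
\end{lemma}

\begin{proof}
Choose $\lambda$ and a function $\gamma$ of $-\Delta$ with $1_{\{-\Delta<\lambda\}}\le\gamma\le1_{\{-\Delta\le\lambda\}}$ and $\gamma(x,x)=\delta$. Then $(-\Delta\gamma)(x,x)=\lambda\delta-p(\lambda)=E_0(\delta)$ and $|\gamma(x,y)|\le\delta$. Insert $1_\Omega\gamma1_\Omega$, which has trace $n$, into the variational principle.
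\end{proof}

\subsection{Segregated states and the critical hopping} \label{sec:seg}

Let $\LL=\Z^d$, $t>0$ and $\rho_1,\rho_2>0$ with $\rho_1+\rho_2<1$. (The case $\rho_1+\rho_2>1$ is equivalent by particle-hole symmetry if $U<\infty$.) Let $\Lambda$ be a cube of side $L$, fix $N_j=\lfloor\rho_jL^d\rfloor$, and let $E(\rho_1,\rho_2)$ be the limiting ground state energy per site of $H+2d(N_1+tN_2)$. It is standard that this limit exists and is convex. It is a lower bound for the limiting energy per site of any states whose mean densities tend to $(\rho_1,\rho_2)$.

In a segregated state, two Fermi seas at equal pressure fill the volume. Their Fermi levels solve
\begin{equation} \label{eq:coex}
P:=p(\lambda_1)=t\,p(\lambda_2),\qquad \frac{\rho_1}{r_1}+\frac{\rho_2}{r_2}=1,\qquad r_j:=r(\lambda_j).
\end{equation}
By monotonicity there is exactly one solution. It satisfies $0<\lambda_1<4d$ and $\lambda_1\le\lambda_2$. The heavy particles occupy the volume fraction $\nu=\rho_2/r_2$, and the energy per site is
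\begin{equation}
E_{seg}=(1-\nu)E_0(r_1)+t\nu E_0(r_2)=\lambda_1\rho_1+t\lambda_2\rho_2-P .
\end{equation}
Since $p(4d)=2d$, the heavy particles are close packed ($r_2=1$) exactly if $t\le t_c$, where
\begin{equation}
t_c=\frac{p(\lambda)}{2d},\qquad r(\lambda)=\frac{\rho_1}{1-\rho_2}.
\end{equation}
This is the critical value of \cite{Uel}. We will work with
\begin{equation}
\cK=\dG_1(-\Delta_\Lambda-\lambda_1)+t\,\dG_2(-\Delta_\Lambda-\lambda_2)+UI_0 .
\end{equation}
Put the two species into two slabs and use Lemma~\ref{lem:trial}. This shows that every ground state with the given $N_1,N_2$ satisfies
\begin{equation} \label{eq:upper}
\langle\cK\rangle\le-PL^d+O(L^{d-1}).
\end{equation}

For $t>t_c$ the surface $|\partial X|$ is extensive even in a segregated state. We therefore measure the contact between the species instead.

\begin{definition}
The model {\it segregates} at $(\rho_1,\rho_2)$ if $L^{-d}\langle I_z\rangle\to0$ as $L\to\infty$, for every $z\in\Z^d$ and every sequence of ground states with $N_j=\lfloor\rho_jL^d\rfloor$.
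\end{definition}

\section{A local approach to Berezin-Li-Yau bounds} \label{sec:BLY}

Fix $\lambda>0$ and write $k=-\Delta-\lambda$ on $\ell^2(\LL)$ and $p=p(\lambda)$. Let $\Omega$ be finite and $0\le\gamma\le1_\Omega$. We describe $\gamma$ through a vector-valued function and its length,
\begin{equation}
u(x)=\gamma^{1/2}\delta_x\in\ell^2(\LL),\qquad v(x)=\|u(x)\|=\gamma(x,x)^{1/2}.
\end{equation}
The Berezin-Li-Yau inequality is the observation that $\Tr k\gamma\ge-\Tr k_-\gamma\ge-p|\Omega|$. The next lemma says that sites where $v$ is small hardly contribute to it.

\begin{lemma} \label{lem:local}
For every $S\subset\Omega$ and all $\varepsilon_x\in(0,1]$,
\begin{equation}
\Tr k_-\gamma\le p|\Omega\setminus S|+\sum_{x\in S}\Big(\varepsilon_xp+\frac{2\lambda}{\varepsilon_x}v(x)^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Split $\gamma$ into blocks with respect to $\Omega\setminus S$ and $S$, and recall that $0\le k_-\le\lambda$. The diagonal blocks contribute at most $p|\Omega\setminus S|$ and $\lambda\sum_Sv^2$. The other two contribute at most
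\[
2\sum_{x\in S}\|k_-\delta_x\|\,\|\gamma\delta_x\|\le2\sqrt{\lambda p}\sum_{x\in S}v(x)\le\sum_{x\in S}\Big(\varepsilon_xp+\frac\lambda{\varepsilon_x}v(x)^2\Big). \qedhere
\]
\end{proof}

To show that $v$ is small near obstacles, we use the term $\Tr k_+\gamma$ which the Berezin-Li-Yau argument discards.

\begin{lemma} \label{lem:split}
For every $\kappa\ge2$ there is a decomposition $u=u^<+u^>$ such that
\begin{gather}
\|\nabla_eu^<\|^2\le l^2:=C\kappa^{1+d/2}p\quad\text{for every edge } e, \label{eq:low}\\
\kappa\lambda\sum_x\|u^>(x)\|^2\le\sum_e\|\nabla_eu^>\|^2\le(1-1/\kappa)^{-1}\Tr k_+\gamma . \label{eq:high}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Pi=1_{\{-\Delta\le\kappa\lambda\}}$ and $u^<(x)=\gamma^{1/2}\Pi\delta_x$. For $e=\{x,y\}$ we have $\|\nabla_eu^<\|^2\le\|\Pi(\delta_x-\delta_y)\|^2\le\kappa\lambda\,r(\kappa\lambda)$, and \eqref{eq:count} gives \eqref{eq:low}. The two sums in \eqref{eq:high} equal $\Tr(1-\Pi)\gamma$ and $\Tr(-\Delta)(1-\Pi)\gamma$, so \eqref{eq:high} follows from the spectral theorem.
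\end{proof}

\section{Arbitrary asymmetry near half filling} \label{sec:half}

In this section $\Lambda=\LL$ is a torus, and $r$, $p$ and $E_0$ refer to it.

\subsection{Reduction to a Robin Laplacian}

For $\Omega\subset\Lambda$ let $b(x)$ be the number of edges of $\partial\Omega$ at $x\in\Omega$, and define $L_\Omega=-\Delta_\Omega-tb$. Thus
\begin{equation} \label{eq:robinform}
\langle f,L_\Omega f\rangle=\sum_{e\subset\Omega}|\nabla_ef|^2+(1-t)\sum_{x\in\Omega}b(x)|f(x)|^2 .
\end{equation}
Let $M=|\Lambda|-N_1-N_2$ be the number of holes.

\begin{lemma} \label{lem:reduce}
Let $U\ge8d+2$ and $0<\lambda\le4d$. With $\Omega=\Lambda\setminus X$,
\begin{equation}
H+2dM\ge\lambda M-\Tr(L_\Omega-\lambda)_--\frac{16d}{U}|\partial X|+I_0 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $U<\infty$. Put $\varepsilon=8d/U$. Consider all hops, light or heavy, across edges of $\partial X$. These include all heavy hops, and the reverse of such a hop is again one. If a hop joins the configurations $\xi$ and $\xi'$, we use
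\[
2|\psi(\xi)||\psi(\xi')|\le\beta|\psi(\xi)|^2+\beta^{-1}|\psi(\xi')|^2,
\]
with $\beta=1$ if $I_0(\xi)=I_0(\xi')$ and $\beta=\varepsilon$ if $I_0(\xi)<I_0(\xi')$.

Fix $\xi=(Y,X)$ and an edge $\{x,y\}$ with $x\in\Omega$ and $y\in X$. There are three cases.
\begin{itemize}
\item If $y\in Y$, at most two hops use the edge, and each costs at most $1/\varepsilon$.
\item If $y\notin Y$ and $x\in Y$, both hops raise $I_0$, and each costs at most $\varepsilon$.
\item If $x,y\notin Y$, only the heavy particle can hop, and this costs $t$.
\end{itemize}
Hence these hopping terms are bounded below by
\[
-t\sum_{x\in\Omega\setminus Y}b(x)-2\varepsilon|\partial X|-\frac U2I_0 .
\]

What remains is diagonal in $X$. Put $\mu=2d-\lambda$, so that $H+\mu M=H-\mu N_1+\mu|\Omega|$. The light hopping and the term $-\mu N_1$ inside $X$ are bounded below by $-4dI_0$. Since $U/2-4d\ge1$, at least $I_0$ is left over. On $\Omega$ we substitute $c_x\to(-1)^{|x|_1}c_x^*$ for the light fermion operators. This preserves the hopping and turns the remaining terms into
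\[
\dG(-A_\Omega+\mu-tb)=\dG(L_\Omega-\lambda)\ge-\Tr(L_\Omega-\lambda)_- . \qedhere
\]
\end{proof}

\subsection{A surface term for the Robin Laplacian}

The Berezin-Li-Yau inequality fails for the Neumann Laplacian ($t=1$). We show that at low energies it holds for every $t<1$ and every set, with a surface term to spare. The Dirichlet case goes back to \cite{FLU}. Related continuum inequalities on cuboids are studied in \cite{BL}.

\begin{proposition} \label{prop:robin}
Let $0\le t<1$ and $\lambda_0=c(1-t)^{(d+2)(d+4)/2}$. For all $0<\lambda\le\lambda_0$, all $L$ and all $\Omega\subset\Lambda$,
\begin{equation}
\Tr(L_\Omega-\lambda)_-\le p(\lambda)\Big(|\Omega|-\frac1{8d}|\partial\Omega|\Big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\Omega\ne\Lambda$. Let $\theta=1-t$ and $\gamma=1_{\{L_\Omega<\lambda\}}$, and use the notation of Section~\ref{sec:BLY} with $\kappa=2/\theta$. Put
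\[
g_e=\|\nabla_eu\|,\qquad h_e=\|\nabla_eu^>\|,\qquad T=\sum_eh_e^2 .
\]
Then $|\nabla_ev|\le g_e\le l+h_e$, which implies $g_e^2\le h_e^2+2lg_e$. By \eqref{eq:high},
\begin{equation} \label{eq:rob1}
\Tr(L_\Omega-\lambda)\gamma=\Tr k\gamma-t\sum_{e\in\partial\Omega}g_e^2\ \ge\ \frac\theta2T-\Tr k_-\gamma-2l\sum_{e\in\partial\Omega}g_e .
\end{equation}

For $m\in\N$ let $S=\{x\in\Omega:\dist(x,\Lambda\setminus\Omega)\le m\}$, in the graph distance. Let $\mathcal E$ be the set of edges meeting $S$, and put $\Theta=l^2|S|+T$. Then $\sum_{\mathcal E}g_e^2\le C\Theta$. For $x\in S$ we bound $v(x)$ by the sum of the $g_e$ along a shortest path to $\Lambda\setminus\Omega$. Each edge is used by at most $(2m+1)^d$ paths, so
\begin{equation} \label{eq:rob2}
\sum_Sv^2\le Cm^{d+1}\Theta .
\end{equation}
Lemma~\ref{lem:local} with $\varepsilon_x=1/2$ now gives
\begin{equation} \label{eq:rob3}
\Tr k_-\gamma\le p|\Omega|-\tfrac12p|S|+C\lambda m^{d+1}\Theta .
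\end{equation}

The last sum in \eqref{eq:rob1} equals $\sum_\Omega bv$, and we bound it by showing that $v$ is a subsolution. Since $|\gamma(x,y)|\le v(x)v(y)$ and $L_\Omega$ has non-positive off-diagonal entries,
\[
v(x)(L_\Omega v)(x)\le(L_\Omega\gamma)(x,x)\le\lambda v(x)^2 .
\]
Hence $L_\Omega v\le\lambda v$ pointwise, which is trivial where $v$ vanishes. We test this against
\[
\chi(x)=\Big(1-\frac{\dist(x,\Lambda\setminus\Omega)-1}m\Big)_+,\qquad x\in\Omega .
\]
This function is supported in $S$ and equals $1$ where $b\neq0$. By \eqref{eq:robinform},
\[
\theta\sum_{e\in\partial\Omega}g_e\le\frac1m\sum_{e\in\mathcal E}g_e+\lambda\sum_Sv .
\]
Multiply by $2l$ and use $2lg_e\le l^2+g_e^2$, $2lv\le l^2+v^2$ and \eqref{eq:rob2}. Together with \eqref{eq:rob1} and \eqref{eq:rob3}, this yields
\[
\Tr(L_\Omega-\lambda)\gamma\ge-p|\Omega|+\frac12p|S|+\frac\theta2T-\frac C\theta\Big(\frac1m+\lambda m^{d+1}\Big)\big(l^2|S|+T\big).
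\]
Here $l^2\le C\theta^{-1-d/2}p$. Take $m=\lceil C'\theta^{-2-d/2}\rceil$ with $C'$ large, and $\lambda\le m^{-d-2}$. Then the last term is at most $\frac14p|S|+\frac\theta2T$. Finally, $|\partial\Omega|\le2d|S|$.
\end{proof}

\subsection{Saturated ferromagnetism and segregation}

\begin{theorem} \label{thm:half}
For every $0\le t<1$ there is $\delta_0=\delta_0(t,d)>0$ such that the following holds for all even $L\ge4$.

{\rm(a)} Fix only the total particle number, such that $\delta=M/|\Lambda|\in(0,\delta_0]$, and let $U\ge C\delta^{-1-2/d}$. Then every ground state has $N_2=0$. It is therefore a fully polarized free Fermi sea.

{\rm(b)} Fix $N_1$ and $N_2$, such that $\delta=M/(|\Lambda|-N_2)\in(0,\delta_0]$, and let $U\ge C\delta^{-1-2/d}$. Then every ground state satisfies
\begin{equation} \label{eq:halfb}
\big\langle|\partial X|+I_0\big\rangle\le C\delta^{-2/d}\min_{|X'|=N_2}|\partial X'|\le C\delta^{-2/d}L^{d-1}.
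\end{equation}
\end{theorem}

\begin{proof}
In both cases $\delta|\Lambda|\ge1$. Let $\lambda$ be the smallest number with $r(\lambda)>\delta$. It is a positive eigenvalue of $-\Delta$, and $E_0(\delta)=\lambda\delta-p$ with $p=p(\lambda)$. From $r(\lambda/2)\le\delta<r(\lambda)$ and \eqref{eq:count} we get
\[
c\delta^{2/d}\le\lambda\le C\delta^{2/d},\qquad p\ge c\delta^{1+2/d}.
\]
Thus $\lambda\le\lambda_0$ if $\delta_0$ is small, and the assumption on $U$ gives $16d/U\le p/(16d)$. By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:robin},
\begin{equation} \label{eq:halfmain}
H+2dM\ge\lambda M-p\,(|\Lambda|-N_2)+\frac p{16d}|\partial X|+I_0 .
\end{equation}

For an upper bound, freeze the heavy particles at $X'$ and put the light ones into the lowest levels of $-A_{\Omega'}$, where $\Omega'=\Lambda\setminus X'$. The spectrum of $A_{\Omega'}$ is symmetric. Hence the expectation of $H+2dM$ is the sum of the $M$ lowest eigenvalues of $-\Delta_{\Omega'}$, to which Lemma~\ref{lem:trial} applies.

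In case (a) take $X'=\emptyset$. The upper bound is $\lambda M-p|\Lambda|$, so \eqref{eq:halfmain} gives $p\langle N_2\rangle\le0$. In case (b) the upper bound is $\lambda M-p(|\Lambda|-N_2)+\delta|\partial X'|$, and \eqref{eq:halfb} follows.
\end{proof}

\begin{remark}
Since $I_z\le I_0+|z|_1|\partial X|$, part (b) gives $\langle I_z\rangle=O(L^{d-1})$. It says more: up to a factor independent of $L$, the mean surface of the heavy region is that of a solution of the edge-isoperimetric problem, a classical droplet in the terminology of \cite{FS}.
\end{remark}

\begin{remark}
The proof gives a power of $1-t$ for $\delta_0$. We have not tried to optimize it.
\end{remark}

\section{The Stoner criterion} \label{sec:stoner}

We return to $\Z^d$ and the notation of Section~\ref{sec:seg}. For $s\ge1$ let $G(s)=s$ if $d=1$, $G(s)=1+\log s$ if $d=2$, and $G(s)=1$ if $d\ge3$. The effective coupling and the {\bf Stoner parameter} are
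\begin{equation}
g=\Big(\frac1U+G\big(r_2^{-1/d}\big)\Big)^{-1},\qquad \st=\frac{g\,r_2}{r_1^{2/d}} .
\end{equation}
Up to constants, $\st$ compares the energy of a light particle in the heavy Fermi sea with the light Fermi level $\lambda_1$.

Each species alone has energy at least $-P$ per site. We have to show that the two cannot both collect this energy at the same place, and no error proportional to the volume is allowed.

\subsection{Light particles in cavities} \label{sec:light}

Write $\lambda=\lambda_1$. Let $m,J\in\N$ and assume
\begin{equation} \label{eq:alpha}
\alpha:=\lambda m^d\big(U^{-1}+G(m)\big)\le J^{-2}.
\end{equation}
Since $\lambda m^2\le\alpha$, there is a multiple $R$ of $m$ with $\frac12\lambda^{-1/2}\le JR\le\lambda^{-1/2}$. Let $\Lambda$ be a cube tiled by {\it blocks} of side $R$, each of which is tiled by {\it cells} of side $m$. Distances are taken in the maximum norm. Between blocks they are counted in units of blocks, so that touching blocks have distance one. For a cell $B$, let $B^*$ be the concentric cube of side $3m$.

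A {\it marking} is a union $\cM$ of cells. It is {\it compatible} with $X$ if $X\subset\cM$ and for each marked cell $B$ there is a point $y_B\in X\cap B^*$. The following coarse graining resembles Sznitman's enlargement of obstacles \cite{Szn}.

\begin{definition}
A block is {\it dense} if at least half of its cells are marked, and {\it sparse} otherwise. The {\it cavities} are the connected components, with respect to touching, of the set of blocks within distance $J$ of a sparse block. For $Y\subset\Lambda$, let $Z=Z(\cM,Y)$ be the union of the cavities which meet $Y$.
\end{definition}

Note that a block of $Z$ which touches a block outside $Z$ is dense.

\begin{proposition} \label{prop:light}
There are $J\in\N$, $\varepsilon>0$ and $\alpha_0\in(0,J^{-2}]$, depending only on $d$, with the following property. If $\alpha\le\alpha_0$ and $\cM$ is compatible with $X$, then
\begin{equation} \label{eq:light}
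\dG_1(-\Delta_\Lambda+U1_X-\lambda)\ge-P|Z\setminus\cM|+\varepsilon P|Z\cap\cM|+\lambda|Y\setminus Z| ,
\end{equation}
where the right hand side acts by multiplication in the variable $Y$.
\end{proposition}

\begin{proof}
{\it Step 1: Separating the cavities.} Let $\varphi(x)=\frac\pi2\min\{1,s(x)/(JR)\}$, where $s(x)$ is the distance from $x$ to the union of the sparse blocks. Put $\chi=\cos\varphi$ and $\bar\chi=\sin\varphi$. Then $\chi$ is supported in the cavities and $\bar\chi$ in the dense blocks. Let $F$ be the union of all blocks within distance one of a dense block. The function $\varphi$ changes only along edges inside $F$, and by at most $\pi\sqrt\lambda$. The IMS formula \cite{CFKS} therefore gives
\begin{equation} \label{eq:ims}
-\Delta_\Lambda+U1_X-\lambda\ge\chi k'\chi+\bar\chi k'\bar\chi,\qquad k':=-\Delta_\Lambda+U1_X-\lambda-\pi^2d\,\lambda1_F .
\end{equation}

By \eqref{eq:poincare} and \eqref{eq:resist}, a dense block $Q$ and a marked cell $B$ satisfy
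\[
\sum_Q|f|^2\le CR^2\sum_{e\subset Q}|\nabla_ef|^2+C\sum_{Q\cap\cM}|f|^2,\qquad
\sum_B|f|^2\le Cm^d\Big(G(m)\sum_{e\subset B^*}|\nabla_ef|^2+|f(y_B)|^2\Big).
\]
The cubes $B^*$ have bounded overlap. Hence, for $f$ supported in the dense blocks,
\[
\lambda\|f\|^2\le C(J^{-2}+\alpha)\,\langle f,(-\Delta+U1_X)f\rangle .
\]
For large $J$ it follows that $\bar\chi k'\bar\chi\ge\lambda\bar\chi^2$. As $\bar\chi=1$ outside the cavities, this gives the last term in \eqref{eq:light}.

Distinct cavities do not touch, so $\chi k'\chi$ is a direct sum over the cavities $O$. The second quantization of the summand for $O$ conserves $|Y\cap O|$ and vanishes if $Y\cap O=\emptyset$. It is bounded below by the infimum of $\Tr k'\gamma$ over $0\le\gamma\le1_O$. It remains to prove, for such $\gamma$, that
\begin{equation} \label{eq:cavity}
\Tr k'\gamma\ge-P|O\setminus\cM|+\varepsilon P|O\cap\cM| .
\end{equation}
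We use the notation of Section~\ref{sec:BLY}, where now $p=P$, and put $T=\Tr k_+\gamma+U\sum_Xv^2$. For $U=\infty$ we have $v=0$ on $X$ and omit the second term.

{\it Step 2: The light density near marked cells.} Let $S$ be a union of cells. Suppose each cell $B$ of $S$ is assigned a marked cell $B'$ within distance $\ell\ge m$, and that no marked cell is used more than $2\cdot3^d+1$ times. We claim that for all $\kappa\ge2$,
\begin{equation} \label{eq:density}
\lambda\sum_Sv^2\le C\Big(\alpha+\frac1\kappa\Big)T+C\kappa^{1+d/2}\lambda\ell^2\,P|S| .
\end{equation}
Indeed, for $x\in B$ and $y=y_{B'}$, \eqref{eq:low} gives
\[
v(x)\le\|u^>(x)\|+C\ell\,l+\|u^>(y)\|+v(y).
\]
Moreover, by \eqref{eq:resist},
\[
m^d\|u^>(y)\|^2\le Cm^dG(m)\sum_{e\subset(B')^*}\|\nabla_eu^>\|^2+C\sum_{x'\in(B')^*}\|u^>(x')\|^2 .
\]
Square the first inequality, sum over $x\in S$, and use the second inequality and \eqref{eq:high}. This proves \eqref{eq:density}.

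{\it Step 3: Sites which are left out of the volume term.} Let $S_1=O\cap\cM$. Let $S_0$ consist of all unmarked cells in $O\cap F$ and, in each block of $O\setminus F$, of as many unmarked cells as that block has marked ones. This is possible because these blocks are sparse. Then $O\cap F\subset S_0\cup S_1$, and
\begin{equation} \label{eq:S0S1}
|S_1|\le CJ^d|S_0| .
\end{equation}
Outside $F$, \eqref{eq:S0S1} holds by construction. For a dense block of $O$, a nearest sparse block is at distance at most $J$, belongs to $O$, and touches a dense block. Thus every block of $O\cap F$ is within distance $J$ of a sparse block of $O\cap F$. At least half of the latter block lies in $S_0$, which proves \eqref{eq:S0S1}.

Step 2 applies to $S_1$ with $B'=B$ and $\ell=m$, so that $\lambda\ell^2\le\alpha$. It applies to $S_0$ with $\ell=2R$, so that $\lambda\ell^2\le4J^{-2}$. Here the cells of a block in $F$ are mapped at most two-to-one to the marked cells of a dense block within distance one. In the other blocks we use a bijection inside the block.

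Now apply Lemma~\ref{lem:local} on $O$ with $S=S_0\cup S_1$, taking $\varepsilon_x=1/4$ on $S_0$ and $\varepsilon_x=\varepsilon$ on $S_1$. This gives
\begin{equation} \label{eq:almost}
\Tr k'\gamma\ge-P|O\setminus\cM|+T+\frac34P|S_0|-\varepsilon P|S_1|-C\lambda\sum_{S_0}v^2-\frac C\varepsilon\lambda\sum_{S_1}v^2 .
\end{equation}
We choose the constants in the following order.
\begin{itemize}
\item In \eqref{eq:density} for $S_0$, take first $\kappa$ and then $J$ so large that the term with $\sum_{S_0}$ in \eqref{eq:almost} is at most $\frac12T+\frac14P|S_0|$. Recall here that $\alpha\le J^{-2}$.
\item By \eqref{eq:S0S1}, take $\varepsilon=cJ^{-d}$ such that $\frac12|S_0|\ge3\varepsilon|S_1|$.
\item In \eqref{eq:density} for $S_1$, take a new large $\kappa$ and then a small $\alpha_0$, such that the term with $\sum_{S_1}$ is at most $\frac12T+\varepsilon P|S_1|$.
\end{itemize}
Then \eqref{eq:almost} implies \eqref{eq:cavity}.
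\end{proof}

\subsection{Heavy particles outside the occupied cavities}

We now show that the heavy particles lose the energy $P|Z\setminus\cM|$ which the light ones have gained. A marking which depends sharply on $X$ would cost too much kinetic energy, so we choose it at random. For each cell let
\begin{equation}
\vartheta_B(X)=\frac\pi2\Big(1-\frac{\dist(X,B)}m\Big)_+ .
\end{equation}
Under $\PP_X$, the cells are marked independently with probabilities $\sin^2\vartheta_B(X)$. Almost surely the marking is compatible with $X$. We write $\E_X$ for the expectation, which acts below by multiplication in the variable $X$.

\begin{proposition} \label{prop:heavy}
Let $m=\lceil ar_2^{-1/d}\rceil$ with $a\ge C$, and assume \eqref{eq:alpha}. For every $Y\subset\Lambda$,
\begin{equation} \label{eq:heavy}
t\,\dG_2(-\Delta_\Lambda-\lambda_2)\ge-P|\Lambda|+\E_X\Big[P|Z\setminus\cM|-\frac C{a^2}\big(J^dP|Z\cap\cM|+\lambda_1|Y\setminus Z|\big)\Big].
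\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: A partition of unity.} Let $\widehat Z(\cM)$ be the union of the blocks within distance $J+1$ of a block meeting $Z\cup Y$. Whether a block lies in a cavity depends only on the marks within distance $J$. Hence the marks in $\widehat Z$ decide this for all blocks which meet $Y$, lie in $Z$ or touch $Z$. It follows that $\widehat Z$ is a stopping set, as in percolation theory:
\begin{equation} \label{eq:stop}
\text{if $\cM'$ agrees with $\cM$ on $\widehat Z(\cM)$, then $\cM'$ has the same $Z$ and $\widehat Z$.}
\end{equation}
The possible values $\omega$ of the pair $(\widehat Z,\cM\cap\widehat Z)$ therefore partition the markings into cylinder sets, and $\omega$ determines $Z$. Put $f_\omega(X)=\PP_X(\omega)^{1/2}$. Then $\sum_\omega f_\omega^2=1$, and $f_\omega$ depends only on the $\vartheta_B$ with $B\subset\widehat Z$.

Write $K_2=\dG_2(-\Delta_\Lambda-\lambda_2)$ and $W=K_2-\sum_\omega f_\omega K_2f_\omega$. Only neighbors $X\sim X'$ have non-zero matrix elements, and
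\begin{equation}
|W(X,X')|=1-\sum_\omega f_\omega(X)f_\omega(X')=\frac12\sum_\omega\big(f_\omega(X)-f_\omega(X')\big)^2 .
\end{equation}

{\it Step 2: The degree of $W$.} Let $X'$ arise from $X$ by moving the particle at $x$, and let $\mathcal B$ be the set of cells within distance $m$ of $x$. There are at most $C$ of them. Only their angles $\vartheta_B$ change, each by at most $\pi/(2m)$. Let $\mathcal A$ be the event that $\widehat Z$ contains a cell of $\mathcal B$. Only $\omega\subset\mathcal A$ contribute to $W(X,X')$. By \eqref{eq:stop} the complement of $\mathcal A$, and hence $\mathcal A$ itself, does not depend on the marks in $\mathcal B$.

Consider the unit vector $\phi_X(\cM)=\PP_X(\cM)^{1/2}$. It is the tensor product of the vectors $(\cos\vartheta_B,\sin\vartheta_B)$, and $f_\omega(X)=\|1_\omega\phi_X\|$. By the triangle inequality and the product structure,
\[
\sum_\omega\big(f_\omega(X)-f_\omega(X')\big)^2\le\|1_{\mathcal A}(\phi_X-\phi_{X'})\|^2\le Cm^{-2}\,\PP_X(\mathcal A).
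\]
Let $Z^+$ be the union of the blocks within distance one of $\widehat Z$. On $\mathcal A$ we have $x\in Z^+$. Summing over all hops gives $D_W(X)\le C_1m^{-2}\,\E_X|X\cap Z^+|$, with $C_1=C_1(d)$. By Lemma~\ref{lem:degree},
\begin{equation} \label{eq:loc}
K_2\ge\sum_\omega f_\omega\,\dG_2\big(-\Delta_\Lambda-\lambda_2-C_1m^{-2}1_{Z^+}\big)f_\omega .
\end{equation}

{\it Step 3: The localized energies.} If $f_\omega(X)\ne0$, then $X\subset\Omega:=\Lambda\setminus(Z\setminus\cM)$. So the term $\omega$ in \eqref{eq:loc} is at least $f_\omega^2\Tr h\gamma$, where
\[
h=-\Delta_\Omega-\lambda_2-C_1m^{-2}1_V,\qquad V=Z^+\cap\Omega,\qquad\gamma=1_{\{h<0\}} .
\]
By \eqref{eq:count} we have $C_1m^{-2}\le\lambda_2$ for $a\ge C$. Since $\gamma\le e^{-h/\lambda_2}$, the Feynman-Kac formula gives $\gamma(x,x)\le e^2e^{\Delta/\lambda_2}(x,x)\le C\lambda_2^{d/2}$. As also $\gamma(x,x)\le1$, we get $\gamma(x,x)\le Cr_2$. Moreover $r_2^{1+2/d}\le Cp(\lambda_2)$. The Berezin-Li-Yau inequality and \eqref{eq:coex} now yield
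\[
t\Tr h\gamma\ge-tp(\lambda_2)|\Omega|-Ctm^{-2}r_2|V|\ge-P|\Lambda|+P|Z\setminus\cM|-Ca^{-2}P|V| .
\]

Finally, $V=(Z\cap\cM)\cup(Z^+\setminus Z)$. Each block of $Z^+\setminus Z$ is within distance $J+2$ of a dense block of $Z$, or of a block meeting $Y\setminus Z$. Therefore
\[
|V|\le CJ^d|Z\cap\cM|+C(JR)^d|Y\setminus Z| .
\]
Since $P(JR)^d\le P\lambda_1^{-d/2}\le C\lambda_1$, this proves \eqref{eq:heavy}.
\end{proof}

\subsection{The criterion}

\begin{theorem} \label{thm:stoner}
There are $0<c_*<C_*<\infty$, depending only on $d\ge1$, such that the following holds for all $0<t\le1$, $0<U\le\infty$ and $\rho_1,\rho_2>0$ with $\rho_1+\rho_2<1$.

{\rm(a)} If $\st\ge C_*$, then $E(\rho_1,\rho_2)=E_{seg}$ and the model segregates. More precisely, for each $z$ we have $\langle I_z\rangle=O(L^{d-1})$, uniformly over all ground states.

{\rm(b)} If $\st\le c_*$, then $E(\rho_1,\rho_2)<E_{seg}$ and the model does not segregate.
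\end{theorem}

\begin{proof}
(a) Take $J$, $\varepsilon$ and $\alpha_0$ from Proposition~\ref{prop:light}. Fix $a=a(d)$ so large that Proposition~\ref{prop:heavy} applies and the constant in \eqref{eq:heavy} satisfies $Ca^{-2}J^d\le\frac12\min\{\varepsilon,1\}$. For $m=\lceil ar_2^{-1/d}\rceil$ we have $m^d\le(2a)^d/r_2$ and $G(m)\le2aG(r_2^{-1/d})$. Also $\lambda_1\le Cr_1^{2/d}$. Hence $\alpha\le C/\st\le\alpha_0$ if $C_*$ is large.

Enlarge $\Lambda$ to a cube tiled by blocks. This adds $O(L^{d-1})$ sites and does not change the expectation of $\cK$ in states supported in the original cube. Average \eqref{eq:light} with respect to $\PP_X$ and add \eqref{eq:heavy}. The terms $P|Z\setminus\cM|$ cancel, and we obtain
\begin{equation} \label{eq:main}
\cK\ge-P|\Lambda|+\frac12\,\E_X\big[\varepsilon P|Z\cap\cM|+\lambda_1|Y\setminus Z|\big].
\end{equation}
Comparison with \eqref{eq:upper} gives $E=E_{seg}$. It also shows that the last term has expectation $O(L^{d-1})$ in every ground state.

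Let $y\in Y\cap Z$ and $y+z\in X$. Either $y+z\in Z\cap\cM$, or a shortest path from $y$ to $y+z$ leaves $Z$ through a dense block. In both cases $y$ is within distance $|z|_1+R$ of $Z\cap\cM$. Thus, for every compatible marking,
\[
I_z\le|Y\setminus Z|+(2|z|_1+2R+1)^d\,|Z\cap\cM| ,
\]
and (a) follows.

(b) We dissolve light particles in the heavy Fermi sea, with a correlation factor of Dyson's type \cite{Dys}. First we choose $h:\Z^d\to[0,1]$ with
\begin{equation} \label{eq:h}
r_2\sum_xh(x)\le\frac14,\qquad\|\nabla h\|^2+U(1-h(0))^2\le Cg ,
\end{equation}
where $\infty\cdot0=0$. If $UG(r_2^{-1/d})\le1$, take $h=0$. Otherwise $g\ge1/(2G(r_2^{-1/d}))$, and $gr_2\le\st\le c_*$ forces $r_2\le1/4$ if $c_*$ is small. We then take $h$ from \eqref{eq:cap}, with the largest $n$ such that $(2n+1)^d\le1/(4r_2)$.

Start from the restriction to $\Lambda$ of the translation invariant heavy Fermi sea of density $r_2$. In this state each site lies in $X$ with probability $r_2$, and $\langle\cK\rangle=-P|\Lambda|+O(L^{d-1})$. Tile $\Lambda$ by cubes $Q$ of side $\ell$. Choose normalized functions $\phi_Q\ge0$, supported in the interior of $Q$, with $\|\nabla\phi_Q\|^2\le C\ell^{-2}$, and put
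\[
\psi_{Q,X}(y)=\tfrac12\,\phi_Q(y)\Big(1-\max_{x\in X}h(y-x)\Big).
\]
Let $\xi_{Q,X}$ be the unit vector in the light Fock space over $Q$ with one-particle component $\psi_{Q,X}$ and vacuum component $(1-\|\psi_{Q,X}\|^2)^{1/2}$. Let $\xi_X=\bigotimes_Q\xi_{Q,X}$. We apply the isometry $|X\rangle\mapsto\xi_X\otimes|X\rangle$ to the state. This does not change the distribution of $X$.

The heavy hopping elements are multiplied by $\langle\xi_X,\xi_{X'}\rangle$. Since $\|\psi_{Q,X}\|\le1/2$,
\[
0\le1-\langle\xi_X,\xi_{X'}\rangle\le\sum_Q\|\psi_{Q,X}-\psi_{Q,X'}\|^2 .
\]
By Lemma~\ref{lem:degree}, the heavy energy grows by at most $\frac12r_2\|\nabla h\|^2$ per cube. For the light energy we use $|\nabla_e\max_xh(\cdot-x)|^2\le\sum_x|\nabla_eh(\cdot-x)|^2$ and $(1-\max_xh)^2\ge1-2\sum_xh$, where $x$ runs over $X$. By \eqref{eq:h}, the total change of $\langle\cK\rangle$ per cube is at most
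\[
\tfrac14\big(C\ell^{-2}+Cgr_2-\tfrac12\lambda_1\big).
\]
As $\lambda_1\ge cr_1^{2/d}$, this is negative if $c_*$ is small and $\ell$ is large. Along a subsequence of volumes we obtain states with limiting densities $(s,r_2)$, $s>0$, and with $\langle\cK\rangle$ per site at most $-P-\eta$ in the limit, where $\eta>0$.

Now fill a small fraction $w$ of the volume with such states and a fraction $\nu-w$ with the pure heavy sea. Fill the rest with a light sea of density $r_1-ws/(1-\nu)$. The mean densities are $(\rho_1,\rho_2)$. The differentiable function $E_0(r)-\lambda_1r$ has its minimum $-P$ at $r_1$. Hence $\langle\cK\rangle$ per site is at most $-P-\eta w+o(w)$, and $E<E_{seg}$.

Suppose that the model segregates nevertheless. Average the ground states over translations and pass to a limit. The resulting translation invariant state has $\cK$-energy per site below $-P$, and it never has a light particle at $0$ together with a heavy one at $z$, for any $z$. Almost all of its ergodic components share the last property, and so contain only one species. By the Berezin-Li-Yau inequality their energy per site is at least $-P$. This is a contradiction.
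\end{proof}

\subsection{Consequences for the phase diagram}

Below, $\approx$ means equality up to factors which depend only on $d$.

(i) {\it Segregation occurs for $t>t_c$, in every dimension and for every $U>0$.} Fix any $r_2\in(0,1)$ and $\nu\in(0,1)$. For given $t$, determine $r_1$ from $p(\lambda_1)=tp(\lambda_2)$ and put $(\rho_1,\rho_2)=((1-\nu)r_1,\nu r_2)$. Then $t>t_c$ because $r_2<1$, while $\st\to\infty$ as $t\to0$. For small $t$, Theorem~\ref{thm:stoner}(a) gives two coexisting Fermi seas. This answers the question of \cite{Uel}. Both seas can be arbitrarily dilute, and the repulsion can be arbitrarily weak.

(ii) {\it It does not occur for all $t>t_c$.} In this range $t\approx(r_1/r_2)^{1+2/d}$, so
\begin{equation}
\st\approx g\,r_1^{1-2/d}\,t^{-d/(d+2)} .
\end{equation}
For $d\ge2$ and fixed $t$ this tends to zero with the densities, even if $U=\infty$.

(iii) For $d\ge3$, $U\ge1$ and small $r_1$, close packing ends at $t\approx r_1^{1+2/d}$. Segregation holds for $t\le c\,r_1^{1-4/d^2}$ and fails for $t\ge C\,r_1^{1-4/d^2}$. For $d=2$ and $U\ge1$ the threshold is $t\approx(1+|\log r_2|)^{-2}$.

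\begin{appendix}

\section{Standard lattice estimates} \label{app}

\subsection{Counting momenta}

The symbol of $-\Delta$ lies between $4|q|^2/\pi^2$ and $|q|^2$ for $q\in[-\pi,\pi]^d$. The set where it is at most $\kappa\lambda$ is therefore covered by $C\kappa^{d/2}$ cubes of diameter $\sqrt{\lambda/2}$. Translate each cube by one of the allowed momenta in it, if there is any. This shows that it has normalized measure at most $r(\lambda/2)$, on the torus as well as on $\Z^d$. This is the first bound in \eqref{eq:count}. The second follows from it by taking $\kappa\lambda=4d$. For the third, note that $r(\lambda)\le(C\sqrt\lambda+1/L)^d$, and that the positive eigenvalues on the torus are at least $16/L^2$.

\subsection{Poincar\'e, resistance and capacity bounds}

Let $Q$ be a cube of side $n$, and let $f$ be a function on $Q$ with values in a Hilbert space. If $Q'\subset Q$ and $|Q'|\ge|Q|/2$, then
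\begin{equation} \label{eq:poincare}
\sum_Q\|f\|^2\le Cn^2\sum_{e\subset Q}\|\nabla_ef\|^2+C\sum_{Q'}\|f\|^2 .
\end{equation}
Moreover, for all $x,y\in Q$,
\begin{equation} \label{eq:resist}
\|f(x)-f(y)\|^2\le CG(n)\sum_{e\subset Q}\|\nabla_ef\|^2 .
\end{equation}
To see this, expand $f$ in the Neumann eigenfunctions of $Q$, indexed by $j\in\{0,\dots,n-1\}^d$. They are bounded by $Cn^{-d/2}$, and their eigenvalues are at least $c|j|^2/n^2$. The spectral gap controls $f$ minus its mean, and the mean is then controlled on $Q'$. This gives \eqref{eq:poincare}. The bound \eqref{eq:resist} follows from the Cauchy-Schwarz inequality and $n^{2-d}\sum_{j\ne0}|j|^{-2}\le CG(n)$.

Finally, for each integer $n\ge0$ there is $h:\Z^d\to[0,1]$ with
\begin{equation} \label{eq:cap}
h(0)=1,\qquad h(x)=0\ \text{ for }|x|_\infty>n,\qquad\|\nabla h\|^2\le C/G(n+1).
\end{equation}
Take $h(x)=(1-|x|/(n+1))_+$ for $d=1$, $h(x)=(1-\log(1+|x|_\infty)/\log(n+2))_+$ for $d=2$, and the indicator function of the origin for $d\ge3$.

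\end{appendix}

\end{document}
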